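\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Destabilizing amalgamations along a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed 3--manifold obtained by gluing $M_1$ to $M_2$ along an incompressible torus. We prove two results on the Heegaard splittings of $M$.

(1) There is a single such gluing, with $M_1$ and $M_2$ hyperbolic, for which amalgamations of unstabilized splittings have unbounded genus and nevertheless destabilize to a minimal genus splitting of $M$.

(2) If $M_1$ and $M_2$ are irreducible and anannular, for instance hyperbolic, then
\[\frac{g(M)}{g(M_1)+g(M_2)}\ge\frac25\qquad\text{and}\qquad\frac{g(M)}{g(M_i)}\ge\frac23 .\]
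\end{abstract}

\maketitle

\section{Introduction}

Gordon conjectured that a connected sum of unstabilized Heegaard splittings is unstabilized, and this was proved by Bachman \cite{B1} and by Qiu and Scharlemann \cite{QS}. Schultens and Weidmann \cite{SW} showed that the analogue for sums along a torus is false. For each $n$ they glue a Seifert fibered space of genus $n+1$ to a knot exterior of genus $n$, and obtain a manifold of genus at most $n$. Their amalgamated splitting destabilizes $n$ times, and the ratio $g(M)/(g(M_1)+g(M_2))$ is less than $1/2$. We ask how far each of these two features can be pushed.

In \cite{SW} the manifold changes with $n$. Kobayashi, Qiu, Rieck and Wang \cite{KQRW} obtain many destabilizations in a fixed manifold, but the genus of their gluing surface grows. Theorem~\ref{thm:fixed} shows that nothing need change except one of the two splittings. We exhibit one manifold, cut by one torus into two hyperbolic pieces, in which amalgamations of unstabilized splittings destabilize arbitrarily often. They destabilize all the way to minimal genus, so the fraction of the genus that survives tends to $0$. By contrast, Bachman \cite{B2} proved that amalgamations of unstabilized splittings of bounded genus remain unstabilized under sufficiently complicated gluings.

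The splittings we use are those of Casson and Gordon, built on Parris's Seifert surfaces \cite{P}, with a core removed as in \cite{B2}. Sedgwick \cite{Se} showed that the Casson--Gordon splittings become equivalent after one stabilization, and the last step of our proof adapts his idea. The new point is that an amalgamation can supply this one stabilization.

For minimal genus splittings there is a limit. Johannson \cite{Jo} proved that $g(M)\ge\frac15(g(M_1)+g(M_2)-2)$ for atoroidal, anannular pieces, and Schultens \cite{Sch} extended the coefficient $1/5$ to general pieces with an error term counting annuli. Bachman, Schleimer and Sedgwick \cite{BSS} obtained the coefficient $1/2$ when both pieces are small; see \cite{BD} for a survey. Schirmer \cite{Schi} proved that $g(M)\ge g(M_1)-1$ under a separation hypothesis on a minimal genus Heegaard surface. Li \cite{Li} showed that pinching a knot exterior in a homology sphere to a solid torus cannot raise the genus.

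Theorem~\ref{thm:bound} gives the coefficient $2/5$, with no additive error, for all anannular pieces. It also bounds the genus of each piece by $\frac32g(M)$. As in \cite{SS,Schi,Li}, we begin by ordering the annuli in which the torus meets the compression bodies. The gain comes from cancelling handles that lie far apart on the torus against one another.

The statement one would most like is Theorem~\ref{thm:bound} without the hypothesis on annuli. Both constants would then be optimal, because the example $n=2$ of \cite{SW} has $g(M_1)=3$ and $g(M_2)=g(M)=2$. We have not proved this. Nor do we claim that anannular pieces attain the constants, and we leave open whether $1/2$ is the correct limiting ratio in large genus.

\section{Definitions}

All manifolds are compact and orientable. We write $g(\cdot)$ for Heegaard genus and $N(\cdot)$ for a regular neighborhood. For compression bodies and tunnel systems, see \cite{SW}.

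\begin{defn}
A Heegaard splitting is \emph{stabilized} if there are disks on its two sides whose boundaries meet in one point. One stabilizes a splitting by adding to one side, or drilling from it, an arc parallel into the surface. The result is unique up to isotopy. A splitting is \emph{strongly irreducible} if any two essential disks on opposite sides meet. In genus at least two, such a splitting is unstabilized.
\end{defn}

\begin{defn}\label{def:amalg}
Let $M=M_1\cup_TM_2$, where $T=\partial M_1=\partial M_2$ is a torus. Let $(X_i,Y_i)$ be a splitting of $M_i$ with $Y_i$ a handlebody, and regard $X_2$ as a neighborhood of $T$ and a system of tunnels. Extend these tunnels vertically through $X_1$ until they reach $Y_1$. The union of $Y_1$ with a neighborhood of the extended tunnels is one handlebody of a splitting of $M$, the \emph{amalgamation}. Its genus is one less than the sum of the two genera.
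\end{defn}

\begin{defn}
A manifold is \emph{anannular} if every properly embedded incompressible annulus in it is boundary parallel.
\end{defn}

\begin{defn}\label{def:round}
A \emph{round $j$--handle} is the product of $S^1$ with a two-dimensional $j$--handle. It is the union of a $j$--handle and a $(j+1)$--handle.
\end{defn}

Suppose that a connected manifold $N$ with torus boundary is built, either from nothing or on a collar of $\partial N$, with $c_0$ 0--handles, $c_1$ 1--handles, and handles of higher index. Then
\begin{equation}\label{eq:count}
g(N)\le 1+c_1-c_0 .
\end{equation}
A round 1--handle adds one to the right hand side. Round 0--handles and round 2--handles add nothing.

\section{Arbitrarily many destabilizations in one manifold}

\begin{exa}\label{ex:one}
Fix odd integers $p,q\ge3$ and $r,s\le-3$. For $n\ge0$ let $K_n$ be the pretzel knot with columns
\[(p,\underbrace{1,\dots,1}_{2n+4},q,r,\underbrace{-1,\dots,-1}_{2n+1},s).\]
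Let $F_n$ be its Seifert surface consisting of a top disk, a bottom disk, and a twisted band for each of the $4n+9$ columns. Let $F'$ be the part of $F_n$ to the left of a vertical line between the second and third columns with entry $1$.

Let $c\subset F'$ be the curve running through the first two bands with entry $1$. A pushoff of $c$ crosses the projection plane once beside each of these bands, on the same side of both. Let $J$ be the pushoff that crosses on their left. In the complement of $F_n$, it is isotopic to a circle around the first of the two bands.

Take a ball containing the columns $q$ and $r$, and rotate it through $n$ full turns about the horizontal axis. This carries $K_0$ to $K_n$ and fixes $F'\cup J$. We use the rotation to identify all the links $K_n\cup J$ with one link $K\cup J$.

Perform $1/m$ surgery on $K$, with surgery solid torus $U$, and let $M_1$ be the exterior of $J$ in the result. Regard $F_n$ as properly embedded in the exterior of $K$. Put $V_n=N(U\cup F_n)$ and $\Sigma_n=\partial V_n$. Since $\partial F_n$ is a longitude of $U$, we have $V_n\cong F_n\times I$.
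\end{exa}

\begin{lem}\label{lem:CG}
If $|m|\ge6$, then $\Sigma_n$ is a strongly irreducible Heegaard surface of $M_1$ of genus $4n+8$. If $p,q,|r|,|s|$ are sufficiently large, and then $|m|$ is sufficiently large, $M_1$ is hyperbolic.
\end{lem}

\begin{proof}
The exterior $W_n$ of $F_n$ in $S^3$ is the exterior of a planar graph, so it is a handlebody of genus $4n+8$. The regions between consecutive columns give $4n+9$ cyclically ordered disks $E_i$, which cut $W_n$ into a front ball and a back ball. The knot $J$ is parallel to a curve on $\partial W_n$ that meets one of these disks once. Hence $J$ is a core of $W_n$, and $\Sigma_n$ is a Heegaard surface of $M_1$.

We check that $\partial W_n-K$ is incompressible in $W_n$; compare \cite{P}. On each ball, a column with entry $w$ contributes $|w|$ arcs of $K$ joining the two disks beside it. Where neighboring columns have opposite signs, one arc from each merges into a single arc that bypasses the disk between them. This happens only between $q$ and $r$ and between $s$ and $p$. So on each ball any two consecutive disks are still joined by an arc of $K$, and no arc joins a disk to itself.

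Suppose that an essential disk $D$ misses $K$, and choose it to meet $\bigcup E_i$ minimally. If it misses $\bigcup E_i$, then in the ball containing $D$ all the $E_i$ lie on one side of $\partial D$, and $D$ is inessential. Otherwise an outermost subdisk of $D$ gives an arc $\delta\subset\partial D$ on one ball with both ends on some $E_i$. The remaining disks are connected by arcs of $K$, so they all lie on one side of $\delta\cup E_i$. The other side contains no disk and hence no arc of $K$. The intersection can therefore be reduced, a contradiction.

The surface $\partial(F_n\times I)-K$ is also incompressible in $F_n\times I$. A theorem of Casson and Gordon states that if a knot lies on a Heegaard surface of $S^3$, with complement incompressible on both sides, then $1/m$ surgery with respect to the surface framing makes the splitting strongly irreducible for $|m|\ge6$. See \cite[Appendix]{MS} or \cite[Theorem 1.3]{LM}. Thus $\Sigma_n$ is strongly irreducible in the surgered manifold, and hence in $M_1$.

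Half a turn of the ball in the opposite direction fixes $J$ and changes $K_0$ to the pretzel knot $(p,1,1,1,q,r,s)$. Put a circle around each of the four long columns. Full twists along these circles change the diagram to $(3,1,1,1,3,3,3)$ without changing the link complement. This diagram is reduced, prime and alternating, and is not a 2--braid. The four circles and $J$ bound disjoint, twice punctured vertical disks and meet the plane in five distinct pairs of nonadjacent regions. Such an augmented alternating link is hyperbolic \cite[Theorem 2.1]{A}. Now apply Thurston's hyperbolic Dehn surgery theorem, first to the four circles and then to $K$.
\end{proof}

\begin{exa}\label{ex:two}
Let $M_2$ be the once punctured torus bundle with monodromy $\left(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right)$. It is hyperbolic. Let $a_1,a_2$ be arcs cutting a fiber $\Phi$ into a disk. They form a tunnel system and so give a Heegaard surface $\Sigma'$ of genus three. This genus is minimal, because $H_1(M_2;\mathbb Z/2)$ has rank three.

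Take $M_1$ hyperbolic, with $|m|\ge 6$, as in Lemma~\ref{lem:CG}. Pushing $c$ off to $J$ traces out an annulus from $c$ to $\partial M_1$. Glue $M_2$ to $M_1$ so that $\partial\Phi$ is identified with the end of this annulus, and call the result $M$. None of these choices depends on $n$.
\end{exa}

\begin{thm}\label{thm:fixed}
Let $M=M_1\cup_TM_2$ be as above. The amalgamation of the unstabilized splittings $\Sigma_n$ and $\Sigma'$ has genus $4n+10$ and can be destabilized successively at least $4n$ times. Moreover, every Heegaard splitting of $M$, in particular one of minimal genus, is obtained by destabilizing this amalgamation for all sufficiently large $n$.
\end{thm}

\begin{proof}
Extend $\Phi$, $a_1$ and $a_2$ across the annulus, so that $\partial\Phi=c$. By Definition~\ref{def:amalg}, one handlebody of the amalgamation is
\[H_n=N(U\cup F_n\cup a_1\cup a_2).\]
Cutting $\Phi$ along $a_1\cup a_2$ gives a disk in the complement of $H_n$. Its boundary runs over the tunnels and once along $c$. The cocore of a band traversed by $c$, multiplied by $I$, gives a disk in $V_n\subset H_n$ meeting it once. So $H_n$ is a stabilization of the Heegaard handlebody $H_n'=N(U\cup F_n\cup\Phi)$.

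We now stabilize $H_n'$ in another place. Choose a point $z\in F_n-F'$ near $\partial F_n$. The arc $z\times I\subset V_n$ is parallel into $\partial V_n$ by a disk that misses $\Phi$, so drilling it out stabilizes $H_n'$. By uniqueness of stabilization, the result is isotopic to $H_n$.

Let $\gamma_n$ be the union of the cocores of all bands outside $F'$ except the last one. These arcs cut $F_n-F'$ into a disk, and we may assume they miss $z$. Once punctured at $z$, this disk collapses to its boundary. Hence $H_n$ is isotopic to a neighborhood of
\[Z_n=U\cup F'\cup\Phi\cup\gamma_n .\]

Consider two adjacent columns outside $F'$ with the same entry $\pm1$. The bigon between them is a disk with interior disjoint from $Z_n$, whose boundary consists of their two cocores and two arcs on $\partial U$. Deleting either cocore is therefore a destabilization. Working outward from the rotated ball, delete in this way the cocores of the last $2n$ bands with entry $1$ and the first $2n$ bands with entry $-1$. What remains is the image of $Z_0$ under the rotation. So $H_n$ is the $4n$--fold stabilization of $H_0$.

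By the Reidemeister--Singer theorem, any given splitting of $M$ has a stabilization in common with $H_0$. For large $n$, the splitting given by $H_n$ is a stabilization of that common one.
\end{proof}

\section{Height functions}

From now on $M=M_1\cup_TM_2$, where the $M_i$ are irreducible and $T=\partial M_1=\partial M_2$ is an incompressible torus. Put $g=g(M)$ and $g_i=g(M_i)$. Since $M$ contains an incompressible torus, $g\ge2$.

\begin{defn}
A function $h\colon M\to\mathbb R$ is \emph{adapted} if the following hold.
\begin{itemize}
\item Its critical set misses $T$, and consists of nondegenerate points of index 1 or 2 and Morse--Bott circles of local minima or maxima.
\item No regular level has a sphere component.
\item We can write $T=C\times S^1$ so that $h|_T$ comes from a Morse function on the circle $C$.
\end{itemize}
The components of the critical set of $h$ and the critical points on $C$ are called \emph{events}. We assume that they have distinct heights.
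\end{defn}

Write $L_i(t)=M_i\cap h^{-1}(t)$, and let $t$ increase. At a minimum of $C$, one side sees a \emph{birth}: its level surface gains an annulus component, and its sublevel set gains a round 0--handle. The other side sees a \emph{cut}: its level surface is cut along a curve. At a maximum of $C$, one side sees a \emph{death}: an annulus component of its level surface disappears. The other side sees a \emph{join}: two boundary curves of its level surface are identified, and its sublevel set gains a round 1--handle. Cuts and deaths do not change the homeomorphism type of the sublevel set.

Let $x_i,y_i,b_i,d_i$ be the numbers of index 1 points, index 2 points, births and deaths in $M_i$. Then $M_1$ has $b_2$ cuts and $d_2$ joins, and the number of minima of $C$ is
\[k=b_1+b_2=d_1+d_2 .\]
Given a height $t$, a superscript $+$ or $-$ restricts a count to the events above or below $t$. By \eqref{eq:count},
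\begin{equation}\label{eq:basic}
g_1\le1+x_1+d_2,\qquad g_2\le 1+x_2+d_1 .
\end{equation}

\begin{lem}\label{lem:exist}
There is an adapted function with $x_1+x_2=g-1$.
\end{lem}

\begin{proof}
Untelescope a minimal genus splitting \cite{ST}. This gives a generalized Heegaard splitting with strongly irreducible thick surfaces, incompressible thin surfaces and no spheres. The sum of $\frac12(\chi(\partial_-V)-\chi(\partial_+V))$ over the compression bodies $V$ lying just below the thick surfaces is $g-1$. The torus $T$ can be isotoped to meet all the surfaces in curves essential in both; see \cite[Section 1]{Sch} for these facts. If $T$ misses the surfaces, it is parallel to a thin component, and we push it across that component to create two essential curves. Thus $T$ meets each compression body $V$ in incompressible annuli.

It suffices to construct $h$ on $V$, increasing from $\partial_-V$ to $\partial_+V$, with only index 1 points and circles of minima, no level spheres, and at most one critical circle on each annulus. On the compression bodies above the thick surfaces we use the negative of such a function. We induct on $\chi(\partial_-V)-\chi(\partial_+V)$, and then on the number of annuli.

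If some annulus is boundary parallel, remove the solid torus cut off by an innermost one. Apply induction, and restore the annulus inside a boundary collar, with one critical circle. So suppose no annulus is boundary parallel. If $V$ is a solid torus there are no annuli, and we use one circle of minima. If $V$ is a product the annuli are vertical.

In the remaining case there is an essential disk missing the annuli. Indeed, take an essential disk meeting them minimally. Any intersections are spanning arcs of the annuli. An outermost one boundary compresses an annulus to a disk missing all the annuli, and this disk is essential because the annulus is not boundary parallel. Cut $V$ along the disk. No component is a ball, so induction applies, and an index 1 point restores $V$.
\end{proof}

Fix such a function $h$. Choose regular values $t_0<\dots<t_m$ so that each interval $[t_{\ell-1},t_\ell]$ contains exactly one critical value of $h$, and there are no others. Isotope $T$, keeping $h$ adapted and keeping events off the heights $t_\ell$, to minimize first $k$ and then $\sum_\ell|T\cap h^{-1}(t_\ell)|$. The next lemma is the only place where essential annuli are excluded.

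\begin{lem}\label{lem:normal}
Suppose that $M_1$ and $M_2$ are anannular and that $k\ge2$.

\emph{(a)} No component of any $L_i(t_\ell)$ is an annulus.

\emph{(b)} An interval $[t_{\ell-1},t_\ell]$ contains a birth in $M_i$ only if it contains an index 1 point in $M_i$, and then it contains at most two such births. The same holds for deaths and index 2 points.
\end{lem}

\begin{proof}
Let $A$ be an annulus component of some regular level $L_i(t)$. It is incompressible, so it is parallel in $M_i$ to an annulus $T_A\subset T$. The annulus $T_A$ contains at least one critical circle. Push $T_A$ through the parallelism to just beyond $A$. It then has exactly one critical circle and misses the level $t$. So the minimality of $k$ shows that $T_A$ has exactly one critical circle. If $t=t_\ell$, the isotopy lowers the second complexity. This proves (a).

For (b), follow the annulus created by a birth up to the first event that involves it. By (a), this event occurs in the same interval as the birth. We rule out every possibility but an index 1 point.

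An index 2 point would be attached along an inessential curve of the annulus and would create a level sphere. A death would make $M_i$ a solid torus.

Suppose the event is a join. Since $k\ge2$, it does not join the two ends of the annulus to each other. Push the birth up through the solid torus swept out by the annulus, until it lies just below the join. The two critical circles now form a pleat of $T$ in a product region and can be removed, which lowers $k$.

Suppose the event is a cut. It produces two annuli $A',A''$, each with one end coming from the birth and one from the cut. The single critical circle of $T_{A'}$ is therefore not a minimum, so the parallelism to $T_{A'}$ lies on the upper side of $A'$. The same holds for $A''$. Then $M_i$ consists of these two parallelisms and the solid torus below $A'\cup A''$, so it is a solid torus. This is again impossible.

Hence the event is an index 1 point in $M_i$, with a foot on the annulus. Such a point has only two feet. For deaths, replace $h$ by $-h$.
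\end{proof}

\section{A bound on degeneration}

We first improve \eqref{eq:basic} for a single side $N$. We will alter $h$ on $N$ with no regard for the other side, allowing any function whose events are of the kinds listed above. Let $x,b,d,j$ be the numbers of index 1 points, births, deaths and joins in $N$.

\begin{defn}
Let $R$ be a disk bounded by $C$. A \emph{web} is a disjoint union of stars in $R$, meeting $C$ only in vertices, with the following properties.
\begin{itemize}
\item Every leaf is a birth.
\item Every center is either an interior point of $R$, or a cut that is lower than all the leaves of its star.
\item At least one center is an interior point.
\end{itemize}
The \emph{faces} are the disks obtained by cutting $R$ along the web. A face is \emph{good} if the highest maximum of $C$ on it is a join.
\end{defn}

\begin{lem}\label{lem:web}
If some web has $\rho$ good faces, then $g(N)\le1+x+j-\rho$.
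\end{lem}

\begin{proof}
Let $\overline N=N\cup(R\times S^1)$, and let $v$ be an interior center. Removing an open neighborhood of $v\times S^1$ from $\overline N$ gives $N$ again.

Build $\overline N$ as follows. Start with a round 0--handle for each interior center, and then add the sublevel sets of $h$ in order of height. Just after a leaf is born, add the product of its thickened edge with $S^1$. Just after the highest maximum on a face, add the product of that face with $S^1$.

When an edge is added, its center is already present. So a leaf and its edge together add only a collar. Each face is a round 2--handle. A good face is attached immediately after a round 1--handle over which it runs exactly once, so these two together also add only a collar. There remain $x$ 1--handles and $j-\rho$ round 1--handles, together with round 0--handles, 2--handles and round 2--handles. Replace the round 0--handle at $v$ by a collar of its boundary and apply \eqref{eq:count}.
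\end{proof}

The next proposition finds webs with many good faces. It pairs joins above a suitable level with deaths below it. A subscript $\ell$ indicates that a count is taken with respect to $t_\ell$.

\begin{prop}\label{prop:save}
If $N$ has no cuts, then $g(N)\le1+x$. Otherwise there are indices $\ell$ and $\ell'\in\{\ell-1,\ell\}$ such that
\[2g(N)\le 2+2x+2j-(b-d)-(b^+_\ell-x^+_\ell)-\tfrac12 d^-_{\ell'} .\]
\end{prop}

\begin{proof}
If there are no cuts, take one star with every minimum as a leaf. Each join then lies on its own good face, and Lemma~\ref{lem:web} applies. Assume from now on that there is a cut, and put $S=1+x+j-g(N)$.

\smallskip\noindent\emph{Step 1: Cancelling joins.}
Call a component of a sublevel set \emph{free} with respect to $t$ if it lies above $t$ and contains no cut and no join. Suppose that a join is attached along a curve on a free component $Y$. That curve comes from a birth in $Y$. The two minima adjacent to the join on $C$ are distinct, because $C$ has both a birth and a cut.

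Reparametrize the height on $Y$ so that all its events lie just below the join. The higher of the two adjacent minima is now a birth in $Y$. Lower the join to just above this birth and cancel the two, by changing the function in a collar of $T$. Nothing changes below $t$. Above $t$, one birth and one join disappear and the other counts are unchanged.

Set $h_m=h$. Obtain $h_\ell$ from $h_{\ell+1}$ by making such cancellations with respect to $t_\ell$ for as long as possible. Let $r_\ell$ be the total number made in passing from $h$ to $h_\ell$. Then $r_{\ell-1}\ge r_\ell$, and $h_\ell$ agrees with $h$ below $t_\ell$. In Steps 2 and 3 we fix $\ell$, work with $h_\ell$, and drop the subscripts. The symbols $x,b,d,j$ continue to refer to $h$.

\smallskip\noindent\emph{Step 2: Lowering cuts.}
Follow each free component upward until it ceases to be free. This must happen, since $N$ is connected and has a cut. By Step 1, it happens at a cut or at an index 1 point that attaches the component to one that is not free.

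Each of the $b^+-r$ births above $t$ lies in one of these maximal free components. Since such a component is connected, its number of births exceeds its number of index 1 points by at most one. If it ends at an index 1 point, that point absorbs the excess. Let $\tau$ be the number of maximal free components that contain a birth and end at a cut. We conclude that
\begin{equation}\label{eq:tau}
\tau\ge b^+-r-x^+ .
\end{equation}

Lower each of these $\tau$ components, together with its cut, beneath all the events outside them. \emph{Mark} these $\tau$ cuts and all the births. The marked points divide $C$ into $b-r+\tau$ arcs, which we call \emph{gaps}. The \emph{top} of a gap is its highest maximum. The only maxima that were lowered are deaths adjacent to two births, and each of these is the only maximum in its gap.

Call a gap \emph{low} if it lay below $t$ before the lowering, and \emph{high} otherwise. The low gaps are exactly the arcs between consecutive births of $h$ that lie below $t$, and they have not moved. Let $G$ and $Q$ be the numbers of low gaps whose top is a join and a death, respectively. Let $P$ be the number of high gaps whose top is a join. At most $d^+$ high gaps have a death as top, so
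\begin{equation}\label{eq:gaps}
P+G+Q+d^+\ge b-r+\tau .
\end{equation}

\smallskip\noindent\emph{Step 3: The web.}
We claim that
\begin{equation}\label{eq:claim}
S\ge r+G+n,\qquad\text{where } n=\min\{P,\lceil Q/2\rceil\}.
\end{equation}
If there are no marked points, this is \eqref{eq:count} applied to $h_\ell$. Otherwise, by Lemma~\ref{lem:web}, it suffices to find a web with $G+n$ good faces.

Choose $n$ high gaps whose tops are joins. If $n>0$, go around $C$ starting from one of them, and choose the first, third, fifth, \dots\ low gap whose top is a death, until $n$ have been chosen. Match the chosen high gaps to the chosen low gaps without crossings. This can be done by repeatedly matching two gaps of opposite kinds that are adjacent among those still unmatched.

View $R$ as a round disk. Each matched pair of gaps spans a quadrilateral. Draw its two sides that are chords, omitting any that degenerate to a point, and orient them toward the low gap. Also draw an unoriented chord between the ends of each low gap whose top is a join. We obtain a graph on the marked points with no crossing edges.

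Call a marked point \emph{low} if it is an end of a low gap. Low points are births that were not lowered. Collapse the unoriented chords. Because we chose only every second gap, no vertex of the collapsed graph is the head of two edges. A marked point that is not low is the head of none. A connected graph in which no vertex is the head of two edges has at most one vertex that is the head of none. Hence each component of our graph contains at most one point that is not low.

Replace each component that contains a birth by a star whose leaves are its births. If the component contains a cut, take that cut as the center. All the leaves are then low points, so they are higher than the center. Otherwise take an interior center. The stars can be drawn disjointly, since the chords do not cross. Some center is interior: a component containing a lowered birth contains no cut, and if no birth was lowered then no cut is marked. So this is a web.

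Each of the $G$ low gaps whose top is a join is the only gap on its face. Each chosen high gap shares its face with at most its partner, which lies below $t$. These $G+n$ faces are distinct and good, which proves \eqref{eq:claim}.

\smallskip\noindent\emph{Step 4: Choosing the level.}
Put $\nu_\ell=d^-_\ell-Q_\ell$. This is the number of deaths below $t_\ell$ that are not the highest point of an arc between consecutive births of $h$. So $0\le\nu_{\ell-1}\le\nu_\ell$.

According as $n=\lceil Q/2\rceil$ or $n=P$, the inequalities \eqref{eq:tau}, \eqref{eq:gaps} and \eqref{eq:claim} show that each index $\ell$ satisfies at least one of
\begin{align}
S&\ge r_\ell+\tfrac12(d^-_\ell-\nu_\ell),\tag{I}\\
S&\ge (b-d)+(b^+_\ell-x^+_\ell)+\nu_\ell-r_\ell.\tag{II}
\end{align}
The index $0$ satisfies (I), since $Q_0=0$. The index $m$ satisfies (II), since $P_m=0$. Let $\ell$ be the least index satisfying (II), and put $\ell'=\max\{\ell-1,0\}$. Then $\ell'$ satisfies (I). Add the two inequalities, using $r_{\ell'}\ge r_\ell$ and $\nu_\ell\ge\nu_{\ell'}\ge0$. This gives
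\[2S\ge(b-d)+(b^+_\ell-x^+_\ell)+\tfrac12d^-_{\ell'},\]
as required.
\end{proof}

It remains to show that there are many deaths below the chosen level. This holds because a surface without disk or annulus components has room for only so many boundary curves.

\begin{thm}\label{thm:bound}
Let $M_1$ and $M_2$ be irreducible, anannular 3--manifolds, each bounded by an incompressible torus. For every gluing $M=M_1\cup_TM_2$,
\[g(M_1)+g(M_2)\le\tfrac52\,g(M)\qquad\text{and}\qquad g(M_i)\le\tfrac32\,g(M).\]
\end{thm}

\begin{proof}
Take $h$ and $T$ as chosen before Lemma~\ref{lem:normal}. If $k=1$, then \eqref{eq:basic} gives $g_i\le g+1$ and $g_1+g_2\le g+2$. This suffices, since $g\ge2$. So assume $k\ge2$, and put
\[e_1=x_1+d_2-b_1,\qquad e_2=x_2+d_1-b_2 .\]
Then $e_1+e_2=g-1$. Each birth creates a component of the sublevel set, and components merge only at index 1 points and joins. Since $M_i$ is connected, $e_i\ge-1$. It follows that
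\[\max\{e_1,0\}+\max\{e_2,0\}\le g .\]
Both assertions therefore follow, by symmetry, from
\begin{equation}\label{eq:main}
g_1\le g+\tfrac12\max\{e_1,0\}.
\end{equation}

If $M_1$ has no cuts, then $g_1\le1+x_1\le g$. Otherwise let $\ell,\ell'$ be as in Proposition~\ref{prop:save}. By Lemma~\ref{lem:normal}(b), the interval $[t_{\ell'},t_\ell]$ contains either no deaths, or no births and no index 1 points. So there is a single height $t\in\{t_{\ell'},t_\ell\}$ for which
\begin{equation}\label{eq:one}
2g_1\le2+2x_1+2d_2-(b_1-d_1)-(b_1^+-x_1^+)-\tfrac12d_1^- .
\end{equation}
Lemma~\ref{lem:normal}(b) also gives $b_2^+\le2x_2^+$ and $d_i^-\le2y_i^-$.

Put $B=b_1^-+b_2^-$. The surface $L_i(t)$ has $2(B-d_1^--d_2^-)$ boundary curves and Euler characteristic $-2(x_i^--y_i^-)$. None of its components is a sphere, a disk or an annulus, so it has at most $-3\chi(L_i(t))$ boundary curves. Thus, for $i=1,2$,
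\[2(B-d_1^--d_2^-)\le6(x_i^--y_i^-)\le6x_i^--3d_i^- .\]
Add the inequality for $i=1$ to twice the inequality for $i=2$. The terms in $d_2^-$ cancel, leaving $6B-3d_1^-\le6x_1^-+12x_2^-$. Hence
\[\tfrac12d_1^-\ge(b_1^--x_1^-)+(b_2^--2x_2^-)\ge(b_1^--x_1^-)+(b_2-2x_2).\]
Substitute this in \eqref{eq:one} and use $b_1+b_2=d_1+d_2$. We obtain
\begin{align*}
2g_1&\le2+2x_1+2d_2-(b_1-d_1)-(b_1-x_1)-(b_2-2x_2)\\
&=2+3x_1+2x_2+d_2-b_1\\
&=2g+e_1 .
\end{align*}
This proves \eqref{eq:main}.
\end{proof}

\end{document}
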